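\documentclass[a4paper,11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\newtheorem{remark}[pro]{Remark}
\newtheorem{defi}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}_1}
\newcommand{\bw}{\overline{W}}
\newcommand{\Esp}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hal}{\frac12}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of Quantitative Uniqueness\\ for the 1D Log-gas Renormalized Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{Le15} Lebl\'e proved that the excess renormalized energy of a stationary
one-dimensional Log-gas controls the distance between its two-point correlation function and
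that of the randomly shifted lattice $\Z$. We give a short, self-contained proof of this
estimate, with explicit constants. We smear all the charges, background included, at a large
scale. Up to a non-negative term, the energy becomes that of a convex pair potential of finite
range, which lies above its tangents at the integers. No screening, periodic approximation or
discrepancy estimate is needed.
\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}
The Log-gas is the system of $N$ particles on the real line with energy
\[
-\sum_{i\neq j}\log|x_i-x_j|+N\sum_{i=1}^N V(x_i),
\]
where $V$ is an external potential. Sandier and Serfaty \cite{SS} showed that, as
$N\to\infty$, its microscopic arrangement at low temperature is governed by a functional $W$ of
infinite configurations, the renormalized energy, and that $\Z$ minimizes $W$ at density one.
Since $W$ is an energy per unit length, moving finitely many points produces other minimizers.
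Lebl\'e \cite{Le15} showed that this degeneracy disappears for stationary random
configurations, by means of an inequality between the two-point correlation function and the
energy.

The reason behind both results is the convexity of $-\log$. The difficulty is that $W$ is
defined through an electric field, and one must first reach a sum over pairs to which convexity
applies. In \cite{SS,Le15} this is done by the screening construction, which approximates a
field by periodic ones. Here it is done by one integration by parts, and the configuration is
never modified. Apart from calculus, the proof uses only Birkhoff's ergodic theorem.

\subsection{Definition of the renormalized energy}
We work with the definitions of \cite{SS,Le15}. Points of the plane are written $z=(x,y)$, the
line $\R$ is identified with $\{y=0\}$, and $\delta_\R$ is the length measure on it. We let
$I_R=[-R/2,R/2]$.

\begin{defi}
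The class $\A$ consists of the gradient vector fields $E$ on $\R^2$ such that
\[
\dv E=2\pi q,\qquad q=\nu-\delta_\R,\qquad \nu=\sum_{p\in\Lambda}\delta_p,
\]
for a set $\Lambda\subset\R$ with $\sup_{R>1}\nu([-R,R])/R<\infty$.
\end{defi}

Such a field is locally bounded away from $\Lambda$, and near $p\in\Lambda$ it equals
$(z-p)/|z-p|^2+O(1)$. In particular $\A\subset L^{3/2}_{\rm loc}$, and we use the corresponding
Borel $\sigma$-algebra.

\begin{defi}[Renormalized energy]
Let $\chi_R\geq0$ be cut-off functions on $\R^2$, supported in $I_R\times\R$, equal to $1$ for
$|x|<R/2-1$, and such that $|\nabla\chi_R|\leq C_0$. For $E\in\A$ let
$\Omega_\eta=\R^2\setminus\bigcup_{p\in\Lambda}B(p,\eta)$ and
\[
W(E,\chi)=\lim_{\eta\to0}\Big(\hal\int_{\Omega_\eta}\chi|E|^2
+\pi\log\eta\sum_{p\in\Lambda}\chi(p)\Big),
\qquad
W(E)=\limsup_{R\to\infty}\frac{W(E,\chi_R)}{R}.
\]
A probability measure $P$ on $\A$ is stationary if it is invariant under all the shifts
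$\theta_tE=E(\cdot+(t,0))$. We write $\Esp$ for the expectation under $P$, and
$\bw(P)=\Esp[W(E)]$.
\end{defi}

\subsection{The lattice}
The field of the lattice $\Z$ is $\nabla\log|1-e^{2\pi i(x+i|y|)}|$, and its energy is known
\cite{BS,SS}:
\begin{equation}\label{WZ}
W(\Z)=-\pi\log(2\pi).
\end{equation}
This can be checked directly. The squared field has mean $4\pi^2/(e^{4\pi|y|}-1)$ over a period
in $x$, so the region $|y|>\eta$ carries the energy $-\pi\log(4\pi\eta)+o(1)$ per period. The
rest of $\Omega_\eta$ carries $\hal\int_{|y|<\eta<|z|}|z|^{-2}dz+o(1)=\pi\log2+o(1)$. Adding
$\pi\log\eta$ gives \eqref{WZ}.

\subsection{Point processes and correlation functions}
Let $P$ be stationary. We denote by $P_\Lambda$ the law of $\Lambda$ under $P$, and by $P_\Z$
the law of $\Z+U$ with $U$ uniform in $[0,1]$. The two-point correlation function is the measure
defined by
\[
\int\rho_{2,P_\Lambda}\,\varphi=\Esp\sum_{p,p'\in\Lambda,\ p\neq p'}\varphi(p,p').
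\]

\begin{defi}[Gap distributions]
For $p\in\Lambda$ and $n\geq1$, let $d_n(p)$ be the distance from $p$ to the $n$-th point of
$\Lambda$ on its right ($+\infty$ if there is none). The measure $\sigma_n$ is given by
\[
\sigma_n(A)=\Esp\,\#\{p\in\Lambda\cap[0,1):d_n(p)\in A\}.
\]
\end{defi}
For the process $P_\Z$ we have $\sigma_n=\delta_n$.

\subsection{Statement of the results}
Let $h(s)=s-1-\log s$ for $s>0$. This function is non-negative and vanishes only at $s=1$. We
first bound the energy from below in terms of the gaps.

\begin{pro}\label{gaps}
Let $P$ be a stationary probability measure on $\A$ with $\bw(P)$ finite. Then each $\sigma_n$
is a probability measure on $(0,\infty)$ with mean $n$, and
\begin{equation}\label{eqgaps}
\bw(P)-W(\Z)\geq2\pi\sum_{n\geq1}\int h\Big(\frac tn\Big)\,d\sigma_n(t).
\end{equation}
\end{pro}

From this we obtain \cite[Theorem 1]{Le15}, with explicit constants.

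\begin{theo}\label{main}
Let $P$ be a stationary probability measure on $\A$ with $\bw(P)$ finite. Then
$\rho_{2,P_\Lambda}$ is a Radon measure, and for every $T\geq1$ and every
$\varphi\in C^1_c(\R\times\R)$ supported in $[-T,T]^2$,
\[
\left|\int(\rho_{2,P_\Lambda}-\rho_{2,P_\Z})\,\varphi\right|
\leq30\,T^{5/2}\,\|\nabla\varphi\|_\infty\,\big(\bw(P)+7\big)^{\hal}\big(\bw(P)-W(\Z)\big)^{\hal}.
\]
\end{theo}

\begin{coro}\label{unique}
The minimum of $\bw$ over stationary probability measures on $\A$ is $W(\Z)$, and every
minimizer satisfies $P_\Lambda=P_\Z$.
\end{coro}

\subsection{Connection with earlier proofs}
The proof in \cite{Le15} has four parts: moment bounds for the number of points, drawn from the
mass displacement and discrepancy estimates of \cite{SS}; a convexity inequality for periodic
configurations; its translation into correlation functions; and the passage to general $P$ by
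screening. Proposition \ref{gaps} is a stationary counterpart of the periodic inequality.

The closest later work is \cite{Le16}, where Lebl\'e gives a simpler approach to uniqueness that
also covers Riesz interactions. There convexity is applied to an ``intrinsic'' energy, written in
terms of $\rho_2$. The conclusion is then transferred to the electric energy through the
screening lemma of \cite{PS17}. Screening also enters the positive temperature result of
\cite{EHL}, and the derivation of crystallization from universal optimality in \cite{PS20}. For
jellium energies defined by pair sums, Lee and Rose \cite{LR} recently obtained sharp lower
bounds without screening, using the Cohn--Kumar auxiliary functions.

The two main ingredients below are classical. Grouping pairs into $n$-th neighbours and using
convexity goes back to Ventevogel \cite{Ve}. It is the mechanism of \cite{SS,Le15}, and it is
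used for stationary processes in \cite{Le16,EHL,HM}. Smearing charges and discarding the energy
of the smeared system is Onsager's argument \cite{On,LN}. It was brought to renormalized
energies in \cite{RS,PS17}, where the smearing radius tends to $0$. The point of the present note
is to smear the background as well and to let the radius tend to \emph{infinity}. The remaining
pair potential is then convex, and the lower bound becomes sharp. Since this potential has finite
range, the boundary terms are local, and stationarity removes them without any estimate.

\section{Proof of the results}

\subsection{Preliminaries on the smeared kernel}
Fix a smooth radial probability density $\mu_1$ on $\R^2$, supported in $B(0,1/2)$. For an
integer $r\geq1$ let $\mu=r^{-2}\mu_1(\cdot/r)$. Let $\ell(z)=\log|z|$, with the convention
$\ell(0)=0$, and define
\[
g=\mu*\ell-\ell,\qquad k=g+\mu*g=\mu*\mu*\ell-\ell,\qquad K=\int_\R k(x)\,dx .
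\]
These objects depend on $r$. With our convention, $g(0)$ and $k(0)$ are finite and
$g(z)=-\log|z|+g(0)+O(|z|)$ as $z\to0$. We have $\Delta g=2\pi(\mu-\delta_0)$. By Newton's
theorem, $g$ vanishes for $|z|\geq r/2$ and $k$ vanishes for $|z|\geq r$.

\begin{lem}\label{kernel}
On $(0,\infty)$ the function $k$ is non-negative and convex. As $r\to\infty$, for fixed $t>0$
and $n\geq1$,
\begin{align}
0\leq D_r(t,n):=k(t)-k(n)-k'(n)(t-n)&\longrightarrow h(t/n),\label{Dr}\\
e_r:=k(0)+2\sum_{n\geq1}k(n)-K&\longrightarrow-\log(2\pi).\label{er}
\end{align}
\end{lem}

\begin{proof}
By Gauss's law, $-k'(t)=t^{-1}\int_{|z|>t}\mu*\mu$. This is non-negative and non-increasing in
$t$, and $k(r)=0$, which gives the first assertion.

The function $L=\mu_1*\mu_1*\ell$ is smooth, $L(\pm1)=0$, and
$k(t)=\log r-\ell(t)+L(t/r)$. This gives \eqref{Dr}. It also gives $K=2r+r\int_{-1}^1L$, hence
\[
e_r=\Big(\log r+2\log\frac{r^r}{r!}-2r\Big)+\Big(\sum_{|n|\leq r}L(n/r)-r\int_{-1}^1L\Big).
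\]
The first bracket tends to $-\log(2\pi)$ by Stirling's formula. The second is $O(1/r)$ by the
trapezoidal rule.
\end{proof}

\subsection{Splitting of the energy}
In this subsection and the next, $r$ is fixed. For $E\in\A$ we let
\[
u=g*q,\qquad v=k*q=u+\mu*u,\qquad F=E+\nabla u .
\]
The functions $u$ and $v$ are defined at every point, and $u$ vanishes for $|y|\geq r/2$. The
field $F$ is a gradient and
\begin{equation}\label{divF}
\dv F=2\pi\,\mu*q,
\end{equation}
so $F$ is smooth. It is the field of the smeared charges.

\begin{lem}\label{split}
There is a measurable function $Z:\A\to[0,\infty)$ such that, for all $E\in\A$ and $R\geq4$,
\begin{equation}\label{eqsplit}
W(E,\chi_R)\geq\hal\int\chi_R|F|^2+\pi\int_{I_R}v\,dq-Z(\theta_{R/2}E)-Z(\theta_{-R/2}E).
\end{equation}
\end{lem}

\begin{proof}
Write $\chi=\chi_R$ and $X=E+F$, so that $|E|^2=|F|^2-\nabla u\cdot X$. In $\Omega_\eta$ the
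function $u$ is locally Lipschitz, $X$ is smooth up to a jump across $\R$, and
$\dv X=2\pi(\mu*q-\delta_\R)$. Moreover $\chi u$ has compact support. For small $\eta$, Green's
formula gives
\[
-\int_{\Omega_\eta}\chi\nabla u\cdot X
=2\pi\int_{\Omega_\eta}\chi u\,d(\mu*q-\delta_\R)+\int_{\Omega_\eta}u\,\nabla\chi\cdot X
+\sum_{p\in\Lambda}\int_{\partial B(p,\eta)}\chi u\,X\cdot\frac{z-p}{\eta}.
\]
On $\partial B(p,\eta)$ we have $u=-\log\eta+u(p)+O(\eta)$ and $X\cdot(z-p)/\eta=1/\eta+O(1)$.
The last integral is therefore $2\pi\chi(p)(u(p)-\log\eta)+o(1)$. Letting $\eta\to0$, and using
that $\mu$ is even, we obtain
\begin{equation}\label{identity}
W(E,\chi)=\hal\int\chi|F|^2+\pi\int\big(\chi u+\mu*(\chi u)\big)\,dq+\hal\int u\,\nabla\chi\cdot X .
\end{equation}

In the last term, $\nabla\chi$ vanishes unless $x$ is within distance $1$ of $\pm R/2$. In the
middle term we write
\[
\chi u+\mu*(\chi u)-\ind_{I_R}v=(\chi-\ind_{I_R})\,v+\big(\mu*(\chi u)-\chi\,(\mu*u)\big).
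\]
On $\R$, the right-hand side vanishes unless $x$ is within distance $r+1$ of $\pm R/2$, and it
is bounded by $(1+C_0)(|v|+r\,\mu*|u|)$. Hence \eqref{eqsplit} holds with
\[
Z(E)=C_0\int_{[-1,1]\times\R}|u||X|+\pi(1+C_0)\int_{[-r-1,r+1]}\big(|v|+r\,\mu*|u|\big)\,d|q| .
\]
The first integral is finite because $u\in L^3_{\rm loc}$ vanishes for large $|y|$ and
$X\in L^{3/2}_{\rm loc}$. The second is finite because its integrand is finite at every point
and locally integrable on $\R$.
\end{proof}

\subsection{Energy lower bound for stationary fields}
We now prove Proposition \ref{gaps}.

\begin{proof}
\noindent{\it - Step 1: Averaging.}
Let
\[
s(E)=\sum_{p\in\Lambda\cap[0,1)}\ \sum_{p'\in\Lambda\setminus\{p\}}k(p-p')\geq0 .
\]
We apply Birkhoff's theorem for the shift $\theta_1$ to the non-negative functions $\nu([0,1))$
and $s$. (By truncation it holds without integrability, with limits in $[0,\infty]$.) Almost
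surely, as $R\to\infty$,
\begin{equation}\label{birkhoff}
\frac{\nu([0,R])}{R}\to\rho,\qquad\frac{\nu([-R,0])}{R}\to\rho,\qquad
\frac1R\sum_{p\in\Lambda\cap I_R}\ \sum_{p'\neq p}k(p-p')\to S,
\end{equation}
where the random variables $\rho$ and $S$ satisfy $\Esp[\rho]=\Esp[\nu([0,1))]$ and
$\Esp[S]=\Esp[s]$. By the definition of $\A$, $\rho$ is finite.

On $\R$ we have $v(x)=\sum_{p\in\Lambda}k(x-p)-K$, and
$\int_{I_R}\sum_pk(x-p)\,dx\leq K\nu(I_{R+2r})$. Therefore
\[
\int_{I_R}v\,dq\geq\sum_{p\in\Lambda\cap I_R}\ \sum_{p'\neq p}k(p-p')
+(k(0)-K)\,\nu(I_R)-K\nu(I_{R+2r})+KR .
\]
By stationarity, the law of the finite random variable $Z(\theta_{\pm R/2}E)$ does not depend on
$R$. Thus $Z(\theta_{\pm R/2}E)/R\to0$ in probability, and hence almost surely along some sequence
$R_j\to\infty$. Since $W(E)$ is an upper limit, it can be bounded from below along this sequence.
Dividing \eqref{eqsplit} by $R_j$, we get that almost surely
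\begin{equation}\label{pathwise}
W(E)\geq\limsup_{j\to\infty}\frac1{2R_j}\int\chi_{R_j}|F|^2+\pi\big(S+(k(0)-2K)\rho+K\big).
\end{equation}

\medskip
\noindent{\it - Step 2: Neutrality.}
We claim that $\rho=1$ for almost every $E$ with $W(E)<\infty$. For such $E$, \eqref{pathwise}
gives $\int\chi_R|F|^2=O(R)$ along $R=R_j$. Take $\zeta\in C^1_c((-1/4,1/4)^2)$ with
$\int_\R\zeta(x,0)\,dx=1$, and let $\zeta_R=\zeta(\cdot/R)$. Since $\chi_R=1$ on the support of
$\zeta_R$, testing \eqref{divF} against $\zeta_R$ gives, along $R=R_j$,
\[
2\pi\left|\int\mu*\zeta_R\,dq\right|=\left|\int\nabla\zeta_R\cdot F\right|
\leq\|\nabla\zeta\|_{L^2}\Big(\int\chi_R|F|^2\Big)^{\hal}=O(\sqrt R).
\]
On the other hand $\mu*\zeta_R-\zeta_R$ is $O(1/R)$ and is supported in $|x|\leq R/4+r$. By
\eqref{birkhoff}, $\int\mu*\zeta_R\,dq=(\rho-1)R+o(R)$, and the claim follows.

As $\bw(P)$ is finite, $\rho=1$ almost surely. Dropping the first term on the right of
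\eqref{pathwise} and taking expectations, we find
\begin{equation}\label{mean}
\bw(P)\geq\pi\big(\Esp[s]+k(0)-K\big).
\end{equation}

\medskip
\noindent{\it - Step 3: The gap distributions.}
By Step 2, $\Lambda$ is almost surely unbounded in both directions and $\Esp[\nu([0,1))]=1$.
Hence $\sigma_n$ is a probability measure on $(0,\infty)$. For each Borel set $A$, the measure
$J\mapsto\Esp\,\#\{p\in\Lambda\cap J:d_n(p)\in A\}$ is translation-invariant, so it is
$\sigma_n(A)$ times the Lebesgue measure. This gives Campbell's formula: for measurable $f\geq0$,
\[
\Esp\sum_{p\in\Lambda}f(p,d_n(p))=\iint f(x,t)\,dx\,d\sigma_n(t).
\]
Exactly $n$ of the intervals $[p,p+d_n(p))$ contain the origin. The choice
$f(x,t)=\ind_{x\leq0<x+t}$ thus yields
\begin{equation}\label{meangap}
\int t\,d\sigma_n(t)=n .
\end{equation}
Moreover, each pair of distinct points can be written as $\{p,p+d_n(p)\}$ in exactly one way.
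So for measurable $\varphi\geq0$,
\begin{equation}\label{rho2}
\int\rho_{2,P_\Lambda}\,\varphi=\sum_{n\geq1}\int\psi\,d\sigma_n,\qquad
\psi(t):=\int_\R\big(\varphi(x,x+t)+\varphi(x+t,x)\big)\,dx .
\end{equation}

\medskip
\noindent{\it - Step 4: Convexity.}
Apply \eqref{rho2} to $\varphi(x,x')=\ind_{[0,1)}(x)\,k(x-x')\ind_{x\neq x'}$. This gives
$\Esp[s]=2\sum_n\int k\,d\sigma_n$. By \eqref{meangap} we have
$\int k\,d\sigma_n=k(n)+\int D_r(t,n)\,d\sigma_n(t)$, so \eqref{mean} becomes
\[
\bw(P)\geq\pi e_r+2\pi\sum_{n\geq1}\int D_r(t,n)\,d\sigma_n(t).
\]
This holds for every $r$. We let $r\to\infty$, and \eqref{eqgaps} follows from Lemma
\ref{kernel}, Fatou's lemma and \eqref{WZ}.
\end{proof}

\subsection{Consequences for correlation functions}
We turn to the proof of Theorem \ref{main}.

\begin{proof}
Let $\Delta=\bw(P)-W(\Z)$, $a_n=\int h(t/n)\,d\sigma_n(t)$ and $a=\sum_na_n$. By Proposition
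\ref{gaps}, $a\leq\Delta/2\pi$. We use two lower bounds on $h$.

First, $\log s\leq2(\sqrt s-1)$ gives $h(s)\geq(\sqrt s-1)^2$. By the Cauchy--Schwarz inequality
and \eqref{meangap},
\begin{equation}\label{near}
\int|t-n|\,d\sigma_n
\leq\Big(\int(\sqrt t-\sqrt n)^2d\sigma_n\Big)^{\hal}\Big(\int(\sqrt t+\sqrt n)^2d\sigma_n\Big)^{\hal}
\leq2n\sqrt{a_n}.
\end{equation}
Second, $h\geq\log2-1/2>1/6$ on $(0,1/2]$, so that
\begin{equation}\label{far}
\sigma_n((0,2T])\leq6a_n\qquad\text{for }n>4T.
\end{equation}
In particular $\sum_n\sigma_n((0,2T])<\infty$ for every $T$. Hence $\rho_{2,P_\Lambda}$ is a Radon
measure, and \eqref{rho2} extends to bounded, compactly supported $\varphi$ of either sign.

Let $\varphi$ be as in the theorem. The function $\psi$ of \eqref{rho2} is Lipschitz with
constant $M=4T\|\nabla\varphi\|_\infty$ and vanishes on $[2T,\infty)$, so $|\psi|\leq2TM$ on
$(0,\infty)$. We use \eqref{near} for $n\leq4T$, and \eqref{far} for $n>4T$, where $\psi(n)=0$:
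\begin{align*}
\left|\int(\rho_{2,P_\Lambda}-\rho_{2,P_\Z})\,\varphi\right|
&\leq\sum_{n\geq1}\int|\psi(t)-\psi(n)|\,d\sigma_n(t)
\leq2M\sum_{n\leq4T}n\sqrt{a_n}+12TM\sum_{n>4T}a_n\\
&\leq16\,T^{3/2}M\sqrt a+12\,TMa
\leq T^{5/2}\|\nabla\varphi\|_\infty\big(26\sqrt\Delta+8\Delta\big).
\end{align*}
Finally $26\sqrt\Delta+8\Delta\leq30\sqrt{1+\Delta}\sqrt\Delta$, and $1+\Delta\leq\bw(P)+7$ by
\eqref{WZ}.
\end{proof}

\subsection{Uniqueness}
We conclude with the proof of Corollary \ref{unique}.

\begin{proof}
For any stationary $P$, \eqref{pathwise} and Step 2 show that $W$ is almost surely bounded below
by a constant, so $\bw(P)>-\infty$. Proposition \ref{gaps} then gives $\bw(P)\geq W(\Z)$, and
the randomly shifted field of the lattice achieves this value. If $\bw(P)=W(\Z)$, the term $n=1$
of \eqref{eqgaps} forces $\sigma_1=\delta_1$. Almost surely all the gaps are then equal to $1$,
that is $\Lambda=\Z+U$ for some random $U\in\R/\Z$. By stationarity $U$ is uniform.
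\end{proof}

\begin{remark}
Two fields of finite energy with the same set $\Lambda$ coincide \cite[Lemma 1.7]{SS}, so the
minimizer is also unique as a measure on $\A$. The versions for other densities and for marked
fields follow by scaling and disintegration, as in \cite[Section 2.5]{Le15}.
\end{remark}

\begin{thebibliography}{EHL21}

\bibitem[BS13]{BS} A. Borodin and S. Serfaty. Renormalized energy concentration in random
matrices. \emph{Comm. Math. Phys.} 320 (2013), 199--244.

\bibitem[EHL21]{EHL} M. Erbar, M. Huesmann and T. Lebl\'e. The one-dimensional log-gas free
energy has a unique minimizer. \emph{Comm. Pure Appl. Math.} 74 (2021), 615--675.

\bibitem[HM25]{HM} M. Huesmann and B. M\"uller. Gap metrics for stationary point processes and
quantitative convexity of the free energy. arXiv:2509.08659.

\bibitem[Leb15]{Le15} T. Lebl\'e. A uniqueness result for minimizers of the 1D Log-gas
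renormalized energy. \emph{J. Funct. Anal.} 268 (2015), 1649--1677. arXiv:1408.2283.

\bibitem[Leb16]{Le16} T. Lebl\'e. Logarithmic, Coulomb and Riesz energy of point processes.
\emph{J. Stat. Phys.} 162 (2016), 887--923.

\bibitem[LN75]{LN} E. H. Lieb and H. Narnhofer. The thermodynamic limit for jellium.
\emph{J. Stat. Phys.} 12 (1975), 291--310.

\bibitem[LR26]{LR} D. Lee and A. Rose. Universal optimality of renormalized jellium energies for
completely monotone interactions. arXiv:2612.24325.

\bibitem[Ons39]{On} L. Onsager. Electrostatic interaction of molecules. \emph{J. Phys. Chem.} 43
(1939), 189--196.

\bibitem[PS17]{PS17} M. Petrache and S. Serfaty. Next order asymptotics and renormalized energy
for Riesz interactions. \emph{J. Inst. Math. Jussieu} 16 (2017), 501--569.

\bibitem[PS19]{PS20} M. Petrache and S. Serfaty. Crystallization for Coulomb and Riesz
interactions as a consequence of the Cohn--Kumar conjecture. arXiv:1908.09714.

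\bibitem[RS16]{RS} N. Rougerie and S. Serfaty. Higher dimensional Coulomb gases and renormalized
energy functionals. \emph{Comm. Pure Appl. Math.} 69 (2016), 519--605.

\bibitem[SS15]{SS} E. Sandier and S. Serfaty. 1D log gases and the renormalized energy:
crystallization at vanishing temperature. \emph{Probab. Theory Related Fields} 162 (2015),
795--846.

\bibitem[Ven78]{Ve} W. J. Ventevogel. On the configuration of a one-dimensional system of
interacting particles with minimum potential energy per particle. \emph{Physica A} 92 (1978),
343--361.

\end{thebibliography}
\end{document}
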